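# When do entrance paths classify constructible cosheaves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curry and Patel showed that constructible cosheaves on a conically stratified space are representations of the entrance path category. We replace conicality by a stratified form of local n-connectedness, and prove the classification for all stratifying posets and all cocomplete coefficient n-categories, 1 ≤ n ≤ ∞. Our main result is the converse for locally completely metrizable spaces. If any category at all classifies the constructible sheaves on each open subset, compatibly with stalks, then our condition holds, and so the category of exit paths classifies them.

## 1. Introduction

### 1.1 Known results

Curry and Patel [CP] consider finite-dimensional conically stratified spaces with manifold strata. They prove that constructible cosheaves valued in a bicomplete category Ω are equivalent to functors from the entrance path category to Ω. The statement goes back to MacPherson. The strongest results of this kind that I know are the following.

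- **Conical spaces.** After Treumann [T], Lurie [HA, A.9.3] and Lejay [Le], Porta and Teyssier [PT] classified constructible hypersheaves by exit paths on every conically stratified space with locally weakly contractible strata. Their coefficients are presentable ∞-categories that are stable or compactly assembled.
- **Homotopically stratified spaces.** Woolf [W] classified constructible sheaves and cosheaves of sets on Quinn's homotopically stratified spaces with finitely many locally 0- and 1-connected strata.
- **Exodromic spaces.** Building on Clausen and Ørsnes Jansen [CJ], Haine, Porta and Teyssier [HPT] call X → P *exodromic* if three conditions hold: constructible hypersheaves form a presheaf ∞-category, they are closed under limits and colimits, and pullback from P preserves limits. They prove this for every space that locally has a conical refinement with locally weakly contractible strata. Their classifying ∞-category Π∞(X,P) is defined abstractly, as the opposite of the category of atomic constructible sheaves, and not by paths.

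The geometric hypotheses in these results are sufficient conditions. We give one that is necessary and sufficient.

### 1.2 Definitions

A *stratified space* is a topological space X with a map s: X → P to a poset such that each X_{≥p} is open. The *strata* are the fibres X_p. Put I = [0,1].

An *exit path* is a path γ such that s∘γ is nondecreasing. An *entrance path* is the reverse of an exit path. An exit path may meet infinitely many strata. Since the sets X_{≥p} are open,

(1.1) for each t > 0, s∘γ is constant on some interval [t−ε, t].

For A ⊂ X and y ∈ X, let E(A,y) be the space of Moore exit paths (of any length ℓ ≥ 0) that start in A and end at y. Under concatenation, the Kan complexes Sing E(x,y) form a simplicial category. Let Exit(X) be the associated ∞-category, and put Ent(X) = Exit(X)^op. The homotopy category of Ent(X) is MacPherson's category of entrance paths modulo homotopy through entrance paths, as in [W].

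Fix 1 ≤ n ≤ ∞. Let 𝒮ₙ be the ∞-category of (n−1)-truncated spaces, so 𝒮₁ = Set and 𝒮 = 𝒮_∞ consists of all spaces. An *n-category* is an ∞-category with mapping spaces in 𝒮ₙ. The setting of [CP] is n = 1.

*Sheaf* means hypercomplete sheaf, which is automatic for n < ∞. Thus stalks detect equivalences. A sheaf is *constructible* if its pullback to each stratum is locally constant. Write Consₙ(X) for the category of constructible 𝒮ₙ-valued sheaves.

A *constructible cosheaf* valued in Ω is a functor F: Open(X) → Ω such that Map(F(−),e) is a constructible sheaf for every e ∈ Ω. These form a category Csh(X;Ω). On the spaces of [CP] this is their notion (see §3). The *costalk* of F at x is lim_{U∋x} F(U).

A *complex* is the geometric realization of a simplicial set.

**Definition.** X is **ELCⁿ** (exit-locally n-connected) if every open neighbourhood U of every point x contains an open neighbourhood V of x with the following property. For every complex A of dimension ≤ n and every map f: A → V, there is a homotopy H: A × I → U from the constant map x to f whose tracks H(a,−) are all exit paths.

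For one stratum and finite n, this is the classical condition LCⁿ. For n = 1 it says that every small graph near x can be shrunk to x along small entrance paths.

### 1.3 Results

An equivalence with a functor category is *compatible with (co)stalks* if the (co)stalk at each point x corresponds to evaluation at x.

**Theorem A.** Let X be any ELCⁿ stratified space and Ω any cocomplete n-category. There are equivalences

Consₙ(X) ≃ Fun(Exit(X), 𝒮ₙ) and Csh(X;Ω) ≃ Fun(Ent(X), Ω),

compatible with stalks and costalks respectively.

**Theorem B.** Let X be a locally completely metrizable space, stratified by any poset, and let 1 ≤ n ≤ ∞. The following are equivalent.

(a) X is ELCⁿ.

(b) For every open U and every cocomplete n-category Ω, there is an equivalence Csh(U;Ω) ≃ Fun(Ent(U),Ω) compatible with costalks.

(c) For every open U, there is an equivalence Consₙ(U) ≃ Fun(Exit(U),𝒮ₙ) compatible with stalks.

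(d) For every open U, there are a small ∞-category C_U and an equivalence Consₙ(U) ≃ Fun(C_U,𝒮ₙ) under which each stalk functor is evaluation at some object.

**Corollary C.** If X is ELC^∞, then every open subset of X is exodromic and Π∞(X,P) ≃ Exit(X). Conversely, a locally completely metrizable stratified space whose open subsets are all exodromic is ELC^∞.

Theorem A covers the conical spaces of [CP] and [PT], and extends Woolf's classification for metric spaces to higher coefficients. It gives a path model of Π∞(X,P) for all the locally conically refinable spaces of [HPT]. It also applies to spaces with no conical refinement. These claims are checked in §3.

Theorem B is the main result. It shows that, for locally completely metrizable spaces, no weaker local hypothesis suffices. To my knowledge it is new even for n = 1. Condition (d) does not mention paths, so the proof has to construct them from sheaves. The converse concerns all open subsets: nothing is claimed when only X itself is assumed exodromic.

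### 1.4 Results quoted

We use standard ∞-category theory, relative simplicial approximation, and the following four results.

**(R1)** [DI, Theorem 1.3; HA, §A.3]. For any space Z, the functor U ↦ Sing U extends uniquely to a colimit-preserving functor from sheaves on Z to 𝒮. Also, Sing Z = colim Sing U_i for any diagram of opens such that, for each z ∈ Z, the category {i : z ∈ U_i} is weakly contractible.

**(R2)** (Partial realizations [Hu, Ch. V, §4].) Let Z be metrizable and LC^{k−1}, and let α be an open cover. There is an open refinement β with the following property. Let K be a finite simplicial complex of dimension ≤ k, and K′ a subcomplex containing all vertices. If f: K′ → Z sends σ ∩ K′ into a member of β for each simplex σ, then f extends to a map K → Z sending each simplex into a member of α.

**(R3)** (Michael [Mi, Theorem 1.2], applied to the fibres of a map.) Let Y → X be a continuous open map of metric spaces, with Y complete. Suppose its fibres Y_y are *equi-LC^{n−1}*, with n finite. This means that every neighbourhood N of a point of Y contains a neighbourhood N′ of that point such that, for all y and all k < n, every map S^k → N′ ∩ Y_y is nullhomotopic in N ∩ Y_y. Let B → X be a map from a compact metric space of dimension ≤ n. Then every lift to Y defined on a closed subset of B extends to a lift on a neighbourhood of that subset.

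**(R4)** [HTT, §§7.1.5, 7.2.1, 7.2.3, 7.3.4; HA, §A.2]. Let B be a finite-dimensional compact metric space. Taking sections over closed subsets identifies sheaves on B with *𝒦-sheaves*. These are presheaves on the closed subsets that send ∅ to a point, send binary unions to pullbacks, and whose value on a closed set is the colimit of their values on its closed neighbourhoods. Pullback along B × Δ^k → B induces an equivalence on global sections.

## 2. Proof of Theorem A

For a space Z with a map f: Z → X, let S_Z be the colimit-preserving functor from sheaves on X to 𝒮 with S_Z(U) = Sing f⁻¹(U). It exists by (R1) and is functorial in Z. The space S_Z(F) depends only on f*F. If f*F is constant with value K, then S_Z(F) = Sing Z × K. In particular, taking Z to be a point gives a stalk.

The next two lemmas hold for every stratified space.

**Lemma 2.1.** Let H: A × I → X be a homotopy whose tracks are exit paths, where A is any space. Let F be constructible. There are a sheaf Q on A and maps α_i: H_i*F → Q (i = 0,1) such that:

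- for each subspace B ⊂ A, the map S_B(α_i) is the natural map S_{B×{i}}(F) → S_{B×I}(F);
- α₁ is an equivalence.

*Proof.* The nonempty open boxes N × J, with J an interval, form a basis of A × I. So H*F is a colimit of boxes N_λ × J_λ. Put Q = colim N_λ. The restriction of N_λ × J_λ to A × {i} is N_λ or ∅. Its inclusion in N_λ defines α_i. The first assertion holds for each box, hence in the colimit.

The second assertion can be checked on stalks. By the first assertion, we may therefore assume that A is a point, so that H is a single exit path. For t′ < t ≤ 1 we have:

1. S_{(t,1]}(F) ≃ S_{[t,1]}(F), if t < 1;
2. S_{(t,1]}(F) ≃ colim_{r>t} S_{[r,1]}(F);
3. S_{[t′,1]}(F) is the pushout of S_{[t′,t]}(F) ← S_{{t}}(F) → S_{[t,1]}(F).

Indeed, these hold when H*F is replaced by an open subset of I, and they are preserved by colimits.

Consider the set of t such that S_{{1}}(F) → S_{[r,1]}(F) is an equivalence for all r ≥ t. It contains 1. By (1) and (2) it contains its infimum t₀. Suppose t₀ > 0. By (1.1), H*F is locally constant, hence constant, on some [t₀−ε,t₀]. Then (3) shows that t₀−ε lies in the set, a contradiction. So t₀ = 0. ∎

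For A ⊂ X, let E_A: Exit(X) → 𝒮 be the functor y ↦ Sing E(A,y). Thus E_x is corepresented by x. Regard E(X,y) as a space over X via the starting point. By (R1), the assignment U ↦ E_U extends to a colimit-preserving functor Φ from sheaves on X to Fun(Exit(X),𝒮). It has a right adjoint Ψ, and

ΦF(y) = S_{E(X,y)}(F), ΨG(U) = Map(E_U, G).

**Lemma 2.2.** If F is constructible, the path e of length zero at y induces an equivalence F_y → ΦF(y).

*Proof.* Put A = E(X,y). Define c: A × I → A by letting c(γ,t) be γ with the initial fraction t removed. This contracts A to e. Composing c with the starting point gives a homotopy A × I → X whose tracks are exit paths.

Consider the following maps of spaces over X, where the middle one is the inclusion at time 0 and the last is c:

{e} → A → A × I → A.

The last two compose to the identity. The first two compose to a map that induces an equivalence on S_•(F). To see this, note that {e} × I and A × {1} are contractible and lie over y. So each of

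{(e,0)} → {e} × I ← {(e,1)} → A × {1}

induces an equivalence, and A × {1} → A × I does so by Lemma 2.1. The two-out-of-six property finishes the proof. ∎

**Lemma 2.3.** Let X be ELCⁿ and let G: Exit(X) → 𝒮ₙ. Then ΨG is constructible, and the inclusions E_x → E_U induce an equivalence (ΨG)_x → G(x). Moreover, x has a neighbourhood V such that G(x) is a retract of ΨG(V), naturally in G.

*Proof.* Let τ: 𝒮 → 𝒮ₙ be truncation. On Kan complexes it is modelled by the product-preserving functor coskₙ, or by the identity if n = ∞. So maps between truncations can be specified on simplices of dimension ≤ n.

Given U ∋ x, choose V as in the definition of ELCⁿ, and apply the definition to |skₙ Sing V| → V. For each singular simplex a of V of dimension ≤ n, we get a family κ(a) of exit paths in U from x to the points of a. These families are compatible with faces and degeneracies.

Let σ be a simplex of Sing E(V,y) of dimension ≤ n, and let a be its simplex of starting points. Define r(σ) to be κ(a) followed by σ. This commutes strictly with appending paths at y, so it defines r: τE_V → τE_x.

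Now keep only a final fraction of κ(a), and let the fraction vary from 0 to 1. This also commutes with appending paths. It gives a homotopy from the inclusion τE_V → τE_U to the composite τE_V → τE_x → τE_U.

Hence r induces a map G(x) → ΨG(V) with two properties:

(i) for z ∈ V, the composite G(x) → ΨG(V) → G(z) is G(κ(z));

(ii) the composite ΨG(U) → G(x) → ΨG(V) is restriction.

If s(z) = s(x), the path κ(z) lies in one stratum, so it is invertible in Exit(X). Taking z = x in (i) gives the retraction, and shows that (ΨG)_x → G(x) has a section. By (ii), applied to every U, this map is injective on π₀ and on all homotopy groups. So it is an equivalence.

Finally, r gives a map from the constant sheaf G(x) to ΨG|_V. By (i), it is an equivalence on stalks at all points of V ∩ X_{s(x)}. So ΨG is constructible. ∎

*Proof of Theorem A.* By Lemmas 2.2 and 2.3, Φ and Ψ restrict to an adjunction between Consₙ(X) and Fun(Exit(X),𝒮ₙ). For any sheaf F, the unit gives a composite

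F_x → (ΨΦF)_x → ΦF(x).

This is the map of Lemma 2.2: both are natural transformations between colimit-preserving functors, and they agree on opens. So the unit is an equivalence on Consₙ(X). The restricted functor Ψ is conservative by Lemma 2.3. Hence the adjunction is an equivalence.

For cosheaves, apply Fun(Ω,−) to this equivalence. We obtain an equivalence between families (G_e)_{e∈Ω} of functors and families (ΨG_e)_{e∈Ω} of constructible sheaves. By Yoneda:

- Fun(Ent(X),Ω)^op is the full subcategory where each e ↦ G_e(x) is corepresentable;
- Csh(X;Ω)^op is the full subcategory where each e ↦ ΨG_e(U) is corepresentable.

Since Ω is cocomplete, corepresentable functors are closed under small limits and retracts. Naturally in G, the space ΨG(U) is a small limit of values G(x), and G(x) is a retract of some ΨG(V). So the two subcategories correspond.

If a cosheaf F corresponds to G: Ent(X) → Ω, then colim_{U∋x} Map(F(U),e) ≃ Map(G(x),e), naturally in e. So the pro-object (F(U))_{U∋x} is constant with value G(x), and its limit is G(x). ∎

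## 3. Examples and comparison

**Conical and homotopically stratified spaces.** Suppose each stratum is ELCⁿ as a space with one stratum. This holds if it is locally weakly contractible. Suppose also that each x has a neighbourhood N and a homotopy H: N × I → X such that:

- the tracks of H are exit paths, and the track of x is constant;
- H₀(N) ⊂ X_{s(x)}, and H₁ is the inclusion.

Then X is ELCⁿ. Given U, choose a neighbourhood W of x in its stratum that works for U ∩ X_{s(x)}. Choose V with H(V × I) ⊂ U and H₀(V) ⊂ W. For f: A → V, first move from x to H₀f inside the stratum, and then follow H.

On a conical chart Z × C(L), scaling the cone gives such an H. On a homotopically stratified metric space, H exists by [Q, Proposition 3.2].

The condition ELCⁿ is local. It also passes to coarser stratifications, since exit paths remain exit paths. So the locally conically refinable spaces of [HPT], including locally finite subanalytic stratifications, are ELC^∞.

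**The theorem of Curry and Patel.** Their cosheaf axiom says that each G = Hom(F(−),e) is a sheaf of sets. Their constructibility condition says that G inverts inclusions of basic opens ℝ^d × C(L) associated with the same stratum S.

If their condition holds and U is such an open, then G(U) → G_z is bijective for all z ∈ U ∩ S. So G is constructible. Conversely, U contracts within itself to any such z along entrance paths, so E_z → E_U is an equivalence. For constructible G, Theorem A then gives G(U) ≅ G_z, which implies their condition. Thus Csh(X;Ω) is their category.

A classification compatible with (co)stalks recovers the morphisms between two points as natural transformations between (co)stalk functors. Hence the path category of [CP] is the homotopy category of Ent(X). Likewise, Lurie's ∞-category agrees with Exit(X) in the setting of [PT].

**Convex arrangements.** Let X be an open convex subset of a normed space, and let K₁,…,K_r be any relatively closed convex subsets. Stratify X by s(x) = {i : x ∉ K_i}, ordered by inclusion. Take a small ball around x that misses those K_i not containing x. In this ball, every segment starting at x is an exit path. So X is ELC^∞.

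Such a space need not have a conical refinement, even locally. In a narrow strip |a| < ε of the (a,b)-plane, take

K₁ = {b ≥ a²}, K₂ = {b ≥ a² + a⁶ sin(1/a)}.

Both sets are convex. The stratum K₁∖K₂ accumulates at the origin, but it misses the lines a = 0 and a = ±1/(jπ). So no path from the origin enters it immediately. In a conical chart, every stratum meeting the chart can be entered immediately from the centre. Hence no refinement is conical at the origin.

**Paths through infinitely many strata are needed.** Stratify [0,1] by {0} and the intervals (1/(j+1),1/j], ordered from left to right. Segments show that this space is ELC^∞. There is a morphism 0 → 1, and every path representing it meets infinitely many strata. So Theorem B would be false with the path categories of [CP] or [HA].

**The metrizability hypothesis cannot be dropped.** Give the lexicographically ordered square one stratum. Its open subsets are disjoint unions of open intervals, on which every locally constant sheaf of sets is constant. So (d) holds for n = 1. This compact Hausdorff space is not locally path connected, so (a) fails.

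## 4. A lemma on complete metric spaces

Let n be finite and let Z be a complete metric space. Let 𝒲 be a poset with finite meets. Let w ↦ ⟨w⟩ be a map 𝒲 → Open(Z) that preserves finite meets and whose image is a basis.

A sieve R on w *covers* w if ⟨w⟩ = ⋃_{v∈R} ⟨v⟩. This is a Grothendieck topology. The points of Z detect isomorphisms of sheaves of sets on this site, and hence equivalences of truncated sheaves.

Let M: 𝒲 → 𝒮ₙ be a *cosheaf*, meaning that colim_R M ≃ M(w) in 𝒮ₙ whenever R covers w. Call a pair v ≤ w *null* if M(v) → M(w) factors through a point.

**Lemma 4.1.** Suppose that whenever z ∈ ⟨w⟩, there is a null pair v ≤ w with z ∈ ⟨v⟩. Then, for every null pair v ≤ w, the set ⟨w⟩ is nonempty, and every map f: S^k → ⟨v⟩ with 0 ≤ k < n extends to a map D^{k+1} → ⟨w⟩.

The method of filling smaller and smaller holes is classical. See [Me] for related results on compacta.

*Proof.* If ⟨u⟩ is empty, the empty sieve covers u, so M(u) is empty. This gives the first assertion.

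*Step 1: a comparison map.* Let K ∈ 𝒮ₙ. The hypothesis says that each pro-object (M(w))_{⟨w⟩∋z} is a point. So the map from the constant presheaf K to the sheaf Map(M(−),K) is an equivalence on stalks, and is therefore a sheafification.

By (R1), Map(Sing⟨−⟩,K) is also a sheaf receiving a map from K. We obtain Map(M(w),K) → Map(Sing⟨w⟩,K), natural in w and K. Yoneda gives a natural map θ: Sing⟨w⟩ → M(w).

*Step 2: approximate fillings.* Let v ≤ w and f be as in the statement, and let R cover w. Triangulate S^k so finely that f sends each simplex into some ⟨u⟩ with u ∈ R. We claim that this triangulation extends to D^{k+1}, and that f extends to the new vertices, so that the vertices of each simplex land in some ⟨u⟩ with u ∈ R.

Let Vt(u) be the simplicial set of finite tuples of points of ⟨u⟩. It is empty or contractible, so Vt is a subterminal object of Fun(𝒲,𝒮). There is therefore a unique map M → Vt. Its composite with θ is the map taking a singular simplex to its vertices.

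Since R is closed under binary meets, the unions ⋃_R Sing⟨u⟩ and ⋃_R Vt(u) are homotopy colimits. So the vertex map

Sing⟨w⟩ ≃ ⋃_R Sing⟨u⟩ → ⋃_R Vt(u)

factors through M(w) after (n−1)-truncation.

The map θf is nullhomotopic in M(w), because it factors through M(v). Since k < n, the vertex map of f is nullhomotopic in ⋃_R Vt(u). It is therefore nullhomotopic in the Vietoris complex, whose simplices are the finite subsets of the sets ⟨u⟩, u ∈ R. Relative simplicial approximation gives the claim.

*Step 3: actual fillings.* We induct on k. By induction Z is LC^{k−1}, which is no condition when k = 0.

Fix ε > 0. Consider the null pairs v′ ≤ w′ such that ⟨w′⟩ has diameter < ε and closure in ⟨w⟩. The sets ⟨v′⟩ form an open cover α of ⟨w⟩. Apply (R2) to a star refinement of α to get β. Let R consist of those u ≤ w for which ⟨u⟩ lies in a member of a fixed star refinement of β.

Step 2 extends f to the vertices of a triangulated disc. For each simplex, the part on which f is now defined lands in a member of β. By (R2), f extends to the k-skeleton. The boundary of each (k+1)-simplex σ then lands in a member of α. For k ≥ 1 this holds because any two k-faces of σ meet, and for k = 0 because β refines α.

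So each σ has a null pair v_σ ≤ w_σ with f(∂σ) ⊂ ⟨v_σ⟩, where ⟨w_σ⟩ has diameter < ε and closure in ⟨w⟩. Repeat the construction inside each σ with ε/2, and so on.

A point lying in none of the resulting k-skeleta lies in a unique nested sequence of simplices σ. Send it to the single point in the intersection of the sets ⟨w_σ⟩, which exists by completeness. At every stage, the disc is covered by finitely many closed simplices σ, each mapped into ⟨w_σ⟩. The diameters of these sets tend uniformly to 0, so the extension is continuous. ∎

## 5. Constructing exit paths from sheaves

### 5.1 Formal consequences of a classification

Let Cons′ₙ(U) consist of the sheaves F such that F^K is constructible for all K ∈ 𝒮ₙ. Thus Cons′ₙ(U) = Csh(U;𝒮ₙ^op)^op.

Let 𝒞 denote either Consₙ or Cons′ₙ. Membership in 𝒞 is a local condition and holds for the terminal sheaf. It is preserved by extension by ∅ from an open union of strata. Throughout §5 we assume:

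**(★)** For every open U, there is an equivalence 𝒞(U) ≃ Fun(C_U,𝒮ₙ), with C_U small, under which each stalk functor is evaluation at an object.

Sheaves and colimits in this section are 𝒮ₙ-valued. We identify an open set with the sheaf it represents. We identify sheaves on U with sheaves on X whose stalks outside U are empty. Restriction to U is then G ↦ U × G.

**Lemma 5.1.** The inclusion of 𝒞(U) into sheaves on U preserves limits and colimits.

*Proof.* Stalks preserve the limits and colimits of 𝒞(U), and are jointly conservative. This gives the claim for colimits. It also shows that each restriction 𝒞(U) → 𝒞(V) preserves limits. So does the functor F ↦ F(V) = Map_{𝒞(V)}(V, V × F), which gives the claim for limits. ∎

The inclusion therefore has a left adjoint L_U. Define a colimit-preserving endofunctor of sheaves on X by

T_U G = L_U(U × G).

For z ∈ U, let h(z,U) ∈ 𝒞(U) corepresent the stalk at z. Put h(z,U) = ∅ if z ∉ U. For V ⊂ U, z ∈ V and F ∈ 𝒞(U), we have

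(5.1) Map(T_V G, F) = Map(V × G, F), Map(h(z,V), F) = F_z.

These universal properties make T_U and h(z,U) functorial in U. The unit gives an equivalence T_U → T_U T_U, natural in U.

Call a triple z ∈ V ⊂ U *good* if every germ at z of every F ∈ 𝒞(U) extends, up to homotopy, to a section over V.

**Lemma 5.2.**

(a) For x ∈ U there is an open V, with x ∈ V ⊂ U, such that (z,V,U) is good for every z joined to x by a path in V ∩ X_{s(x)}.

(b) If (z,V,U) is good and F ∈ 𝒞(U), then every map h(z,V) → F factors through V.

(c) If z ∈ W ⊂ U, then L_U W′ → L_U W factors through h(z,U) for some open W′ with z ∈ W′ ⊂ W.

*Proof.* (a) Extend the universal germ of h(x,U) to a section over some V. For each F ∈ 𝒞(U), this gives a map from the constant sheaf F_x to F|_V that is the identity at x. Along a path in V ∩ X_{s(x)}, it is a map of locally constant sheaves on an interval. So it is an equivalence at z.

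(b) By (5.1), such a map is a germ of F at z. Extend it to a section V → F.

(c) The germ at z of the unit W → L_U W is classified by a map h(z,U) → L_U W. On a small enough W′, the universal germ extends to a section whose image agrees with the unit. This section gives the required map L_U W′ → h(z,U). ∎

### 5.2 The path space and its sheaf-theoretic model

For the rest of §5, n is finite, X is a complete metric space, and x ∈ X is fixed. Let Y be the space of exit paths I → X starting at x, with the uniform topology. Let ev: Y → X be the endpoint map, with fibres Y_y.

**Lemma 5.3.** Y is completely metrizable.

*Proof.* Let Z_j be the set of z whose open (1/j)-ball lies in X_{≥s(z)}. These sets cover X. Two points of Z_j at distance < 1/j lie in the same stratum.

Suppose z_i → z with z_i ∈ Z_j. Then s(z_i) is eventually a constant p. We have s(z) ≥ p because z is close to z_i, and s(z) ≤ p because X_{≥s(z)} is open. Each point of the (1/j)-ball about z lies in the (1/j)-ball about z_i for large i. So z ∈ Z_j.

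Thus Z_j is closed and s is locally constant on it. Hence the set {(z,z′) : z ∈ Z_j, s(z) ≰ s(z′)} is closed in X × X. A path γ fails to be an exit path exactly when, for some j, there are t ≤ t′ with (γ(t),γ(t′)) in this set. For fixed j this is a closed condition, by compactness. So Y is a G_δ subset of the complete metric space of paths starting at x. ∎

A *word* is a list w = (U₁,…,U_m) of open subsets of X, where m is a power of 2. The letter U_i sits over the interval [(i−1)/m, i/m]. Identify w with its double (U₁,U₁,…,U_m,U_m). Ordered by letterwise inclusion, words form a poset 𝒲 with finite meets.

Let ⟨w⟩ ⊂ Y be the set of paths that send each interval into its letter. These sets form a basis of Y, and w ↦ ⟨w⟩ preserves finite meets. Put

T_w = T_{U_m} ⋯ T_{U₁}, M(w) = T_w h(x,U₁).

The natural equivalences T_U ≃ T_U T_U make these compatible with doubling. Since 𝒲 is the sequential colimit of the posets of words of fixed length, T and M are functors on 𝒲.

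Write M_y(w) for the stalk of M(w) at y, and put ⟨w⟩_y = ⟨w⟩ ∩ Y_y. We now verify the hypotheses of Lemma 4.1 for Z = Y_y.

**Proposition 5.4.** If R is a sieve on w with ⋃_{v∈R} ⟨v⟩_y = ⟨w⟩_y, then colim_R M_y ≃ M_y(w).

*Proof.* Call a sieve R on w *effective* if colim_{R|v} M_y ≃ M_y(v) for every v ≤ w. Restrictions of effective sieves are effective.

Effectiveness is also transitive. Suppose R′ is effective and R|u is effective for each u ∈ R′. By left Kan extension, the colimits of M_y over R|v, (R ∩ R′)|v and R′|v all agree. So R is effective.

*Step 1: subdividing letters.* Let w = (U₁,…,U_m), and let ρ_i be a covering sieve of open subsets of U_i. We claim that the sieve of words whose letters over the i-th interval lie in ρ_i, for all i, is effective.

Restrictions of this sieve have the same form, so it suffices to compute the colimit over the sieve itself. It is the product of the posets D(ρ_i) of words with letters in ρ_i. Each T_v preserves colimits, so we may treat one factor at a time.

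Thus let ρ be a covering sieve on U. Let g be either the constant functor with value a sheaf G, or the functor V ↦ h(x,V). For a list v with first letter V₁, put μ(v) = T_v g(V₁). Let A_k be the colimit of μ over the lists of 2^k letters from ρ. We must show that

A_∞ = colim_k A_k → T_U g(U)

is an equivalence, where the transition maps are given by doubling.

First we show that L_U inverts this map. It inverts

colim_{V∈ρ} V × g(V) → U × g(U).

For constant g this map is already an equivalence. In the other case, L_U inverts h(x,V) → h(x,U) whenever x ∈ V, by (5.1), and the poset {V ∈ ρ : x ∈ V} is weakly contractible.

By (5.1), L_U also inverts each V × g(V) → T_V g(V). So it inverts colim_{V∈ρ} T_V g(V) → T_U g(U). Now induct on the number of letters, using the constant case for each added letter. This shows that L_U inverts every A_k → T_U g(U), and hence A_∞ → T_U g(U).

It remains to show that A_∞ ∈ 𝒞(U). Here we use the standard device of iterating a pointed endofunctor [K]. Let B be the colimit of μ(u) over the lists u of 2^{k+1}−1 letters from ρ. Then A_{k+1} = colim_{V∈ρ} T_V B.

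Let v be a list of 2^k letters, and write its double as (u,V). The last letter of u is also V. So the doubling equivalence factors, naturally in v, as

μ(v) ≃ μ(u) = V × μ(u) → T_V μ(u).

Hence A_k → A_{k+1} factors through the map

B = colim_{V∈ρ} V × B → colim_{V∈ρ} T_V B.

After restriction to any W ∈ ρ, this map factors through T_W B ∈ 𝒞(W). So W × A_∞ is a sequential colimit of objects of 𝒞(W), and it lies in 𝒞(W) by Lemma 5.1. Membership in 𝒞 is local, so A_∞ ∈ 𝒞(U). This proves the claim.

*Step 2: forcing later letters upward.* For U ⊂ X, put U^↑ = ⋃_{z∈U} X_{≥s(z)}. This is an open union of strata.

Fix i and put O = U_i^↑. Let w′ be obtained from w by intersecting all letters after the i-th with O. We claim that the sieve generated by w′ is effective.

If G has empty stalks outside O, then T_{U∩O}G ≃ T_U G. This follows from (5.1) and the inclusion 𝒞(U ∩ O) ⊂ 𝒞(U). The result again has empty stalks outside O. Applying this letter by letter gives M(v ∧ w′) ≃ M(v) for every v ≤ w, which is the claim.

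*Step 3: arbitrary covers.* We adapt the usual argument that complete metric locales have enough points. Let R be as in the statement. Call v ≤ w *bad* if R|v is not effective, and suppose that w is bad.

By transitivity, every effective sieve on a bad word contains a bad word. Also, a bad word v has M_y(v) ≠ ∅, since otherwise M_y is empty on all words below v. So its first letter contains x, its last letter contains y, and consecutive letters meet.

Apply Step 2 for each i and then Step 1, and repeat. We obtain bad words w = w₀ ≥ w₁ ≥ ⋯, written with strictly increasing lengths, such that:

- each letter of w_{j+1} has diameter ≤ 2^{−j};
- if w_j = (U₁,…,U_m), each letter of w_{j+1} over the i-th interval has closure contained in U_i and in U_l^↑ for all l < i.

For t ∈ I, choose nested intervals containing t, one from each w_j. By completeness, the closures of their letters shrink to a point γ(t). This point does not depend on the choice, because consecutive letters meet. The function γ sends each interval of each w_j into its letter. So γ is a continuous path from x to y.

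Let t < t′ and put p = s(γ(t)). For large j, a letter U_l of w_j over t lies in the open set X_{≥p}, and t′ lies in a later interval. Then γ(t′) ∈ U_l^↑ ⊂ X_{≥p}. So γ is an exit path, and γ ∈ ⟨w⟩_y.

Choose v ∈ R with γ ∈ ⟨v⟩. Each letter of v contains a uniform neighbourhood of the image of its interval under γ. So w_j ≤ v for large j. Then w_j ∈ R, which contradicts badness. ∎

**Proposition 5.5.** Let γ ∈ ⟨w⟩. There are a word v ≤ w with γ ∈ ⟨v⟩ and an open set O ∋ γ(1) such that ev⟨v⟩ ⊂ O and M(v) → M(w) factors through the sheaf O.

*Proof.* Consider one interval J of w, with letter U. By Lemma 5.2(a) and (1.1), each t ∈ J has an interval neighbourhood J_t in J and an open set V_t ⊃ γ(J_t) such that (γ(t′),V_t,U) is good for all t′ ≤ t in J_t.

Repeated bisection splits J into finitely many dyadic intervals, each contained in J_t for some point t of that interval. Otherwise the bisection would produce nested intervals shrinking to a point t, none of them contained in J_t.

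Doing this for every J gives dyadic points 0 = t₀ < ⋯ < t_r = 1. Put z_i = γ(t_i), and let U_i be the letter of w over [t_{i−1},t_i]. We have open sets V_i ⊃ γ([t_{i−1},t_i]) such that (z_{i−1},V_i,U_i) is good.

For 0 < i < r, Lemma 5.2(c) gives an open W_i with z_i ∈ W_i ⊂ V_i ∩ V_{i+1} such that

(5.2) T_{V_{i+1}}W_i → T_{V_{i+1}}V_i factors through h(z_i,V_{i+1}).

Let v have the letter V_i over [t_{i−1},t_i], except that for i < r it has the letter W_i over a short final dyadic subinterval. Choose these subintervals so short that γ ∈ ⟨v⟩.

After merging repeated letters, M(v) → M(w) is the map G′_r → G_r, where

G′₁ = h(x,V₁), G′_{i+1} = T_{V_{i+1}}T_{W_i}G′_i,

G₁ = h(x,U₁), G_{i+1} = T_{U_{i+1}}T_{U_i}G_i.

We show by induction that G′_i → G_i factors through V_i. For i = 1 this is Lemma 5.2(b). If it holds for i, then G′_{i+1} → G_{i+1} factors through

T_{V_{i+1}}T_{W_i}V_i → T_{V_{i+1}}T_{V_i}V_i.

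This is the map (5.2), because T_{W_i}V_i = W_i and T_{V_i}V_i = V_i. So G′_{i+1} → G_{i+1} factors through a map h(z_i,V_{i+1}) → G_{i+1}. Since G_{i+1} ∈ 𝒞(U_{i+1}), Lemma 5.2(b) factors this map through V_{i+1}. Take O = V_r. ∎

**Corollary 5.6.** The map ev: Y → X is open, and its fibres are equi-LC^{n−1}.

*Proof.* By Lemma 5.3 and Propositions 5.4 and 5.5, Lemma 4.1 applies to each Y_y with the cosheaf M_y.

Let γ ∈ ⟨w⟩, and take v and O from Proposition 5.5. For every y ∈ O, the pair v ≤ w is null for M_y. Hence ⟨w⟩_y ≠ ∅, so O ⊂ ev⟨w⟩ and ev is open. Moreover, every map S^k → ⟨v⟩_y with k < n is nullhomotopic in ⟨w⟩_y. For y ∉ O, the set ⟨v⟩_y is empty. ∎

## 6. Proofs of Theorem B and Corollary C

Open subsets of an ELCⁿ space are ELCⁿ. So Theorem A shows that (a) implies (b) and (c). Clearly (c) implies (d). Condition (d) is (★) for Consₙ, and condition (b) with Ω = 𝒮ₙ^op gives (★) for Cons′ₙ.

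It remains to show that (★) implies ELCⁿ. Since (★) passes to open subsets and ELCⁿ is local, we may assume that X is completely metrizable. Then so is every open subset. Hence anything we prove about paths in X applies equally to paths in any open U. Fix x, and let Y be as in §5.2.

### 6.1 Finite n

**Claim.** For 0 ≤ k ≤ n, the point x has a neighbourhood V with the following property. Given f: D^k → V, every lift of f|∂D^k to Y whose paths lie in V extends to a lift of f.

Suppose not. For each j, choose a counterexample on a disc D_j, with V the ball of radius 1/j about x. Let B be the one-point compactification of ⊔D_j. It is a compact metric space of dimension k.

Sending ∞ to x defines a continuous map B → X. Sending ∞ to the constant path defines a continuous lift on the closed set {∞} ∪ ⋃∂D_j. By Corollary 5.6 and (R3), this lift extends to a neighbourhood. That neighbourhood contains all but finitely many D_j, a contradiction. This proves the claim.

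Given U ∋ x, choose neighbourhoods V₀ ⊂ ⋯ ⊂ V_{n+1} = U such that V_k satisfies the claim for k-discs in the space V_{k+1}. A map from a complex of dimension ≤ n to V₀ can then be lifted cell by cell, using paths in V_{k+1} on the k-skeleton. The lift is the required homotopy. So X is ELCⁿ.

### 6.2 The case n = ∞

Passing to truncated objects gives (★) for every finite n. So X is ELCⁿ for every finite n, and (R3) applies to ev in every finite dimension. We need one neighbourhood that works in all dimensions.

Let F = h(x,X), with universal germ u ∈ F_x. Choose an open V ∋ x with F(V) ≠ ∅. We show that every map from a complex to V lifts to Y, which proves ELC^∞.

*Step 1: the stalks of F.* The point u ∈ F_x ≃ ΦF(x) classifies a map χ: E_x → ΦF. Let G: Exit(X) → 𝒮 be truncated. Since (ΨG)^K = Ψ(G^K), Lemma 2.3 shows that ΨG ∈ 𝒞(X). So χ induces an equivalence

Map(ΦF,G) = Map(F,ΨG) = (ΨG)_x ≃ G(x) = Map(E_x,G).

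Thus every truncation of χ is an equivalence, and hence so is χ. Reparametrization identifies Y_y with E(x,y) up to homotopy. Together with Lemma 2.2, this gives equivalences χ_y: Sing Y_y → F_y.

*Step 2: a section over Y.* Apply Lemma 2.1 to the evaluation map Y × I → X. The map α₁⁻¹α₀ carries u to a section ξ of ev*F. On Y_y, this is a section of the constant sheaf F_y, so it defines a map Sing Y_y → F_y.

This map is χ_y. Indeed, by the first assertion of Lemma 2.1, it is the composite

Sing Y_y → S_{Y_y×{0}}(F) → S_{Y_y×I}(F) ≃ S_{Y_y×{1}}(F) → F_y,

where the first arrow is given by u. The contraction c from Lemma 2.2 maps Y_y × I to E(X,y) over X. At time 0 it is the inclusion, and at time 1 it is constant at the trivial path. So it identifies this composite with χ_y.

*Step 3: lifts and sections.* For a space B over X, let Γ(B) be the space of sections of the pullback of F. Let Λ(B) be the simplicial set whose k-simplices are the lifts B × Δ^k → Y of the map B × Δ^k → B → X.

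Let B be a finite-dimensional compact metric space. Pulling back ξ gives maps Λ(B)_k → Γ(B × Δ^k), and the target is equivalent to Γ(B) by (R4). So we get a natural map Λ(B) → Γ(B). By Step 2, it is an equivalence when B is a point. We show that it is always one.

Let B′ ⊂ B be closed. We use Borsuk's homotopy extension trick to see that Λ(B) → Λ(B′) is a Kan fibration. By (R3), a lift on (B × horn) ∪ (B′ × Δ^k) extends to a neighbourhood. That neighbourhood contains O × Δ^k for some open O ⊃ B′. Let (d_t) be a strong deformation retraction of Δ^k onto the horn, with d₀ = id. Choose φ: B → I equal to 0 on B′ and to 1 outside O. Precomposing with (b,z) ↦ (b, d_{φ(b)}z) gives the required lift on B × Δ^k.

Similarly, let B″ run over the closed neighbourhoods of B′. Then colim Λ(B″) → Λ(B′) is a trivial fibration: by (R3), a lift on (B″ × ∂Δ^k) ∪ (B′ × Δ^k) extends to B″ × Δ^k after shrinking B″.

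Finally, Λ sends ∅ to a point, and sends binary unions of closed sets to strict pullbacks. These are homotopy pullbacks by the fibration property. So Λ is a 𝒦-sheaf on B, and so is Γ. The map between them is an equivalence at points. By (R4), Λ(B) ≃ Γ(B).

*Step 4: conclusion.* Let K be a simplicial set with a map |K| → V. Then Λ(|K|) is the limit of Λ(Δ^q) over the simplices of K. This is a homotopy limit, because the maps Λ(Δ^q) → Λ(∂Δ^q) are Kan fibrations. By Step 3, it is equivalent to the homotopy limit of the spaces Γ(Δ^q). The latter receives a map from the nonempty space F(V). So Λ(|K|) has a vertex, which is a lift |K| → Y. This completes the proof of Theorem B. ∎

### 6.3 Proof of Corollary C

Let X be ELC^∞. By Theorem A, the constructible sheaves on each open subset form a presheaf ∞-category. By Lemma 5.1, which does not use metrizability, they are closed under limits and colimits. Pullback from P preserves limits, because (s*G)_x = G(s(x)) and stalks preserve limits of constructible sheaves. So every open subset is exodromic.

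Every endomorphism in Exit(X) is a loop in one stratum, and so is invertible. Hence Exit(X) is idempotent complete, and the atomic objects of Fun(Exit(X),𝒮) are exactly the corepresentable functors. This gives Π∞(X,P) ≃ Exit(X).

Conversely, suppose every open U is exodromic. By the functoriality theorem of [HPT, §0.3], pullback along any stratified map of exodromic spaces is restriction along a functor between their ∞-categories Π∞. Applied to the inclusion of a point in U, this says that each stalk functor is an evaluation. So (d) holds for n = ∞, and Theorem B applies. ∎
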